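\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fO}{\mathfrak{O}}

\begin{document}

\begin{center}
{\Large\bf Separation of Variables and Bifurcation Diagram\\
of the 4th Appelrot Class\\[1mm] for a Gyrostat in a Double Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize M.P.\,Kharlamov [Mekh. Tverd. Tela, No.~35, 2005] found the
bifurcation diagram of the 4th Appelrot class of the Kowalevski top in a double
field. We study this class for a gyrostat with arbitrary axial momentum. The
Cayley--Klein parameters of the body are shown to satisfy the Garnier system, so
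the variables separate on an explicit curve of genus two. From this we obtain the
admissible region, the exact bifurcation diagram and the number of tori for all
values of the parameters. We also prove the conjecture of Ryabov, Smirnov and
Kharlamov on the absence of minimal tori.}

\section{Introduction}

A gyrostat with moments of inertia $2,2,1$ and gyrostatic momentum $\lambda\e_3$,
placed in two constant fields applied in its equatorial plane, obeys the equations
\begin{equation}\label{ep}
\dot\M=\M\times\bs\omega+\e_1\times\bs\alpha+\e_2\times\bs\beta,\qquad
\dot{\bs\alpha}=\bs\alpha\times\bs\omega,\qquad
\dot{\bs\beta}=\bs\beta\times\bs\omega,
\end{equation}
where $\M=(2\omega_1,2\omega_2,\omega_3+\lambda)$. The fields may be taken
orthogonal \cite{Kh09}, so the phase space $P^6$ is given by $|\bs\alpha|=a$,
$|\bs\beta|=b$, $\bs\alpha\cdot\bs\beta=0$. We treat the irreducible case $a>b>0$
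and write $p^2=a^2+b^2$, $\bs\gamma=\bs\alpha\times\bs\beta$. The system has the
commuting integrals
\begin{align*}
H&=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1-\beta_2,\\
K&=(\omega_1^2-\omega_2^2+\alpha_1-\beta_2)^2+(2\omega_1\omega_2+\alpha_2+\beta_1)^2\\
&\quad+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3+2\omega_2\beta_3],\\
G&=\tfrac14[(\M\cdot\bs\alpha)^2+(\M\cdot\bs\beta)^2]
+\tfrac12(\omega_3-\lambda)\,\M\cdot\bs\gamma-b^2\alpha_1-a^2\beta_2 .
\end{align*}
Here $K$ is due to Bogoyavlensky and Yehia, and $G$ to Reyman and
Semenov-Tian-Shansky; see \cite{BRS}.

The generalized 4th Appelrot class is a four-dimensional part of the critical set
of $H\times K\times G$. For $\lambda=0$ it is well understood. Kharlamov found two
partial integrals, their bifurcation diagram and the admissible region
\cite{Kh05}, then separated the variables \cite{Kh07} and described the phase
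topology \cite{Kh10}.

The class was extended to $\lambda\ne0$ in \cite{Kh09}, and its invariant
relations were generalized further in \cite{Kh14}. Existence conditions for its
critical periodic motions are given in \cite{KS}. The work closest to ours is that
of Ryabov, Smirnov and Kharlamov \cite{RSK}, who classified the diagrams for
$\lambda\ne0$. One curve of the diagram is built there by a numerical algorithm,
the admissible parts of two other curves are obtained under an unproved conjecture,
and the topological analysis is left for future work. We know of no integration of
this class for $\lambda\ne0$.

Below we integrate the class for every $\lambda$ (Theorems 1--3), find its
admissible region and the number of tori (Theorem 4), determine the bifurcation
diagram (Theorem 5), and prove the conjecture of \cite{RSK} (Theorem 6). The
separation variables are complex, and they differ from those of \cite{Kh07} even
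when $\lambda=0$. The topological types of the critical levels are not considered.

A double cover of a genus two Jacobian, such as we obtain, is known to occur for
one field with zero area constant \cite{BRS,FGN}. The complex geometry of the
Garnier system is taken from \cite{Mum,Van}. Counting real tori by means of the
period lattice goes back to Comessatti; for its use in rigid body dynamics see
\cite{Aud}.

\section{Partial integrals}

For real $\rho$ put
$$
\mathbf u_\rho=\bs\alpha+\rho\e_1,\qquad \mathbf v_\rho=\bs\beta+\rho\e_2,\qquad
\mathbf N_\rho=\mathbf u_\rho\times\mathbf v_\rho-\tfrac\rho2(\omega_3-\lambda)\M,
$$
\begin{align*}
\psi(\rho)&=|\mathbf N_\rho|^2-\tfrac\rho2[(\M\cdot\mathbf u_\rho)^2+(\M\cdot\mathbf v_\rho)^2],\\
\delta(\rho)&=\tfrac12(|\mathbf u_\rho|^2+|\mathbf v_\rho|^2)-\tfrac\rho4[|\M|^2+(\omega_3-\lambda)^2].
\end{align*}
These are the spectral invariants of the Lax matrix of \cite{BRS}, written in
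vector form. Expansion in $\rho$ gives
\begin{equation}\label{inv}
\begin{aligned}
\psi(\rho)&=\rho^2(\rho-H+\tfrac12\lambda^2)^2+(p^2-K)\rho^2-2G\rho+a^2b^2,\\
\delta(\rho)&=\rho^2-(H+\tfrac12\lambda^2)\rho+\tfrac12p^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{pf}
If $\rho<0$, then $\delta(\rho)\geqslant\sqrt{\psi(\rho)}$ everywhere on $P^6$.
\end{lemma}
\begin{proof}
In Euclidean $\R^5=\R^3\oplus\langle\e_4,\e_5\rangle$ take the bivector
$$
L=\mathbf u_\rho\wedge\e_4+\mathbf v_\rho\wedge\e_5
+\sqrt{-\rho/2}\,[*\M-(\omega_3-\lambda)\e_4\wedge\e_5],
$$
where $*$ is the Hodge star of $\R^3$. Then $|L|^2=2\delta$ and
$|\frac12L\wedge L|^2=\psi$. If $f_1,f_2$ are the coefficients of the orthogonal
normal form of $L$, these quantities equal $f_1^2+f_2^2$ and $f_1^2f_2^2$.
\end{proof}

We define the class $\fO$ as the set of pairs, formed by a point of $P^6$ and a
number $s\ne0$, such that
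\begin{equation}\label{cls}
\M\cdot\mathbf u_s=0,\qquad \M\cdot\mathbf v_s=0,\qquad \mathbf N_s=0 .
\end{equation}
Remark 1 compares this with the usual definition. Let $S$ be the function on $\fO$
with value $s$, and put
$$
\Theta=\omega_1^2+\omega_2^2+\gamma_3/s,\qquad c=ab/|s|,\qquad
Q(\xi)=\xi^2-2s\xi+p^2-c^2 .
$$
We denote the values of $H,K,G,\Theta$ by $h,k,g,\theta$. By (\ref{cls}),
$$
\M\cdot\mathbf u_\rho=2(\rho-s)\omega_1,\quad
\M\cdot\mathbf v_\rho=2(\rho-s)\omega_2,\quad
\mathbf N_\rho=(\rho-s)(\rho\e_3-\bs\gamma/s).
$$
Hence on $\fO$
\begin{equation}\label{psi}
\psi(\rho)=(\rho-s)^2(\rho^2-2\theta\rho+c^2).
\end{equation}
Comparison with (\ref{inv}) recovers the bifurcation surface of \cite{Kh09}:
\begin{equation}\label{hkg}
h=s+\theta+\tfrac12\lambda^2,\qquad k=Q(\theta),\qquad g=s^2\theta+sc^2 .
\end{equation}
We take $S,\Theta$ as the partial integrals and write $J_{s,\theta}$ for their
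common level. The constant used in \cite{Kh05} is $\tau=p^2-2s\theta$.

\section{The equations of integral manifolds}

Put $m=a+b\,\mathrm{sgn}\,s$ and $n=a-b\,\mathrm{sgn}\,s$, so that
\begin{equation}\label{mn}
m^2-n^2=4sc,\qquad m^2+n^2=2p^2,\qquad Q(-c)=m^2,\qquad Q(c)=n^2 .
\end{equation}
Let $w=\omega_1+\ri\omega_2$ and $\omega=\omega_3$. We express the remaining
complex variables of \cite{Kh05} through Cayley--Klein parameters $A,B$, which
satisfy $|A|^2+|B|^2=1$ and are defined up to a common sign:
\begin{equation}\label{ck}
\begin{aligned}
x&=\alpha_1-\beta_2+\ri(\alpha_2+\beta_1)=nA^2-mB^2,\\
y&=\alpha_1+\beta_2+\ri(\alpha_2-\beta_1)=mA^2-nB^2,\\
z&=\alpha_3+\ri\beta_3=m\bar AB+nA\bar B .
\end{aligned}
\end{equation}
A prime will mean $(2/\ri)\,d/dt$; note that $(\bar f)'=-\overline{f'}$. System
(\ref{ep}) lifts to
\begin{equation}\label{lift}
\begin{gathered}
A'=P:=-\omega A+w\bar B,\qquad B'=R:=-\omega B-w\bar A,\\
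w'=-(\omega-\lambda)w-z,\qquad \omega'=\bar y-y .
\end{gathered}
\end{equation}
In particular, $w=PB-RA$. Introduce
$$
\nu=|A|^2-|B|^2,\qquad \mu=\bar A^2w-B^2\bar w+(\omega+\lambda)\bar AB,
$$
\begin{align*}
E_1&=(\omega-\lambda)w+z+2cAB,\\
E_2&=2c\mu+mw-n\bar w,\\
E_3&=\omega^2-\lambda^2-y-\bar y-2s-2c\nu .
\end{align*}
From (\ref{ck}) we get $\gamma_3=sc\nu$ and
$2(\gamma_1+\ri\gamma_2)=x\bar z-yz=-4scAB$, and also
\begin{equation}\label{aux}
\begin{gathered}
\bar yA+z\bar B=m\bar A,\qquad \bar yB-z\bar A=-n\bar B,\\
\M\cdot(\bs\alpha+\ri\bs\beta)=x\bar w+\bar yw+(\omega+\lambda)z=m\mu+n\bar\mu,\\
A^2\mu+B^2\bar\mu=\nu w+(\omega+\lambda)AB,\qquad
\bar AB\bar\mu-A\bar B\mu=AB\bar w-\bar A\bar Bw .
\end{gathered}
\end{equation}
It follows that
$$
\M\cdot(\mathbf u_s+\ri\mathbf v_s)=\frac{mE_2+n\bar E_2}{2c},\quad
\mathbf N_s\cdot(\e_1+\ri\e_2)=-sE_1,\quad \mathbf N_s\cdot\e_3=-\frac s2E_3 .
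$$
Thus $J_{s,\theta}=X/\pm$, where the sign acts on $(A,B)$ and $X$ is the compact set
\begin{equation}\label{X}
|A|^2+|B|^2=1,\qquad E_1=E_2=E_3=0,\qquad |w|^2+c\nu=\theta .
\end{equation}
The equations are dependent: by (\ref{aux}),
\begin{align}
(\omega+\lambda)E_1-wE_3&=\Bigl(A^2+\frac m{2c}\Bigr)E_2+\Bigl(B^2+\frac n{2c}\Bigr)\bar E_2,\label{s1}\\
\bar wE_1-w\bar E_1&=\bar AB\bar E_2-A\bar BE_2.\label{s2}
\end{align}

It will be useful to vary all the constants at once. Let $\Pi$ be the set of real
$(m,n,c,\lambda,\theta)$ with $m,n,c>0$ and $(m-n,\lambda)\ne(0,0)$, and define
$s,p$ by (\ref{mn}). The points with $m\ne n$ correspond exactly to our problem.
Those with $m=n$, where $s=0$, serve only to join the two signs of $s$. Equations
(\ref{lift}), (\ref{X}) and everything below up to the end of Section 4 apply to
all of $\Pi$.

\begin{theorem}
The set $X$ is invariant. On it the Cayley--Klein parameters satisfy the Garnier
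system
\begin{equation}\label{gar}
A''=(2y+\kappa+c)A,\qquad B''=(2y+\kappa-c)B,
\end{equation}
where $y=mA^2-nB^2$ and $\kappa=\theta+2s+\lambda^2$. The following two integrals
of $(\ref{gar})$, in which $w=PB-RA$, vanish on $X$:
\begin{align*}
I_1&=P^2-(y+\kappa+c)A^2+\frac{nw^2-m(\theta+c)}{2c},\\
I_2&=R^2-(y+\kappa-c)B^2+\frac{mw^2-n(\theta-c)}{2c}.
\end{align*}
\end{theorem}
\begin{proof}
Equations (\ref{lift}) and (\ref{aux}) give
\begin{gather*}
x'=2(zw-\omega x),\qquad y'=2(\bar zw-\omega y),\qquad z'=x\bar w-\bar yw,\\
(AB)'=-2\omega AB-\nu w,\quad \nu'=2(w\bar A\bar B-\bar wAB),\quad
\mu'=-mAB-n\bar A\bar B .
\end{gather*}
Moreover $w'=2cAB-E_1$. Therefore
\begin{equation}\label{dE}
\begin{gathered}
E_1'=-2\omega E_1+wE_3+\frac{mE_2+n\bar E_2}{2c},\qquad E_2'=-mE_1-n\bar E_1,\\
E_3'=-2(|w|^2+c\nu)'=2(\bar wE_1-w\bar E_1).
\end{gathered}
\end{equation}
This system is linear and homogeneous in the $E_j$, so $X$ is invariant.

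On $X$ we have $w'=2cAB$, and differentiation of (\ref{lift}) gives
\begin{align*}
A''&=(y-\bar y+\omega^2+|w|^2+2c|B|^2)A,\\
B''&=(y-\bar y+\omega^2+|w|^2-2c|A|^2)B .
\end{align*}
Eliminating $\omega^2$ and $|w|^2$ by (\ref{X}), we obtain (\ref{gar}). System
(\ref{gar}) itself implies $(PB-RA)'=2cAB$, and hence $I_1'=I_2'=0$.

Now assume only the first and last equations (\ref{X}). Then
\begin{align*}
\omega^2-y-\kappa-c&=E_3+\bar y-2c|B|^2-|w|^2,\\
\omega^2-y-\kappa+c&=E_3+\bar y+2c|A|^2-|w|^2,\\
nw^2-m(\theta+c)&=w(2c\bar\mu-\bar E_2)-2cm|A|^2,\\
mw^2-n(\theta-c)&=w(E_2-2c\mu)+2cn|B|^2 .
\end{align*}
Substitute these into $I_1,I_2$ and use the first line of (\ref{aux}). The result is
\begin{equation}\label{IE}
I_1=A^2E_3-A\bar BE_1-\frac{w\bar E_2}{2c},\qquad
I_2=B^2E_3+\bar ABE_1+\frac{wE_2}{2c},
\end{equation}
which proves the last assertion.
\end{proof}

Let $\cG\subset\CC^4(A,B,P,R)$ be the level $I_1=I_2=0$, and let $\cG^\circ$ be its
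part where $w(w^2+x)\ne0$. Let $X^{\CC}$ be the complexification of $X$. It is
defined by (\ref{X}) and $\bar E_1=\bar E_2=0$, with $A,B,w,\bar A,\bar B,\bar
w,\omega$ regarded as independent complex variables. Complex conjugation acts on
$X^{\CC}$ with fixed set $X$. By (\ref{IE}), the formulas for $P,R$ define a map
$\pi:X^{\CC}\to\cG$, which is injective on $X$.

\begin{lemma}\label{bir}
The map $\pi$ is an isomorphism over $\cG^\circ$. Its inverse is given by
\begin{equation}\label{back}
\begin{gathered}
w=PB-RA,\qquad \omega=\frac{\lambda w^2-2cABw-nAP+mBR}{w^2+x},\\
\bar A=-\frac{R+\omega B}{w},\qquad \bar B=\frac{P+\omega A}{w},\qquad
\bar w=\frac{\theta-c\nu}{w}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
These formulas are equivalent to the definitions of $P,R$ together with $E_1=0$ and
the first and last equations (\ref{X}). We must check the other equations. By
(\ref{IE}), $w\bar E_2=2cA^2E_3$ and $wE_2=-2cB^2E_3$. Identity (\ref{s1}),
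multiplied by $w$, then becomes $(w^2+x)E_3=0$. So $E_3=E_2=\bar E_2=0$, and
(\ref{s2}) gives $\bar E_1=0$.
\end{proof}

\section{Separation of variables}

Put
\begin{equation}\label{CF}
C(\xi)=(\xi-\theta)Q(\xi)-\lambda^2(\xi^2-c^2),\qquad F(\xi)=(\xi^2-c^2)C(\xi).
\end{equation}
Then $C=\xi^3-\kappa\xi^2+\dots$, and
\begin{equation}\label{val}
C(-c)=-m^2(c+\theta),\quad C(c)=n^2(c-\theta),\quad C(\theta)=\lambda^2(c^2-\theta^2).
\end{equation}
The Jacobi polynomials of the Garnier system are
\begin{align*}
U&=\xi^2-c^2+mA^2(\xi-c)-nB^2(\xi+c),\\
V&=mAP(\xi-c)-nBR(\xi+c),\\
W&=(\xi-\kappa-y)(\xi^2-c^2)+mP^2(\xi-c)-nR^2(\xi+c).
\end{align*}
They satisfy
\begin{equation}\label{uvw}
UW-V^2=F+(\xi^2-c^2)[mI_1(\xi-c)-nI_2(\xi+c)] .
\end{equation}
To see this, divide by $(\xi^2-c^2)^2$. Both sides then have polynomial part
$\xi-\kappa$ and at most simple poles at $\pm c$, and the residues agree by
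(\ref{val}).

\begin{theorem}
Along every motion in $X$ the roots $\xi_1,\xi_2$ of $U$, while distinct, satisfy
\begin{equation}\label{sep}
(\xi_1-\xi_2)\dot\xi_1=\eta_1,\qquad(\xi_2-\xi_1)\dot\xi_2=\eta_2,\qquad
\eta_j^2=F(\xi_j).
\end{equation}
The phase variables are algebraic functions of $\xi_1,\xi_2$, given by
$(\ref{ck})$, $(\ref{back})$ and
\begin{align*}
A^2&=-\frac{(\xi_1+c)(\xi_2+c)}{2cm},&
P&=\frac{A}{\ri(\xi_1-\xi_2)}\Bigl(\frac{\eta_1}{\xi_1+c}-\frac{\eta_2}{\xi_2+c}\Bigr),\\
B^2&=-\frac{(\xi_1-c)(\xi_2-c)}{2cn},&
R&=\frac{B}{\ri(\xi_1-\xi_2)}\Bigl(\frac{\eta_1}{\xi_1-c}-\frac{\eta_2}{\xi_2-c}\Bigr).
\end{align*}
\end{theorem}
\begin{proof}
We have $\partial U/\partial t=\ri V$. At $\xi=\xi_j$ this is (\ref{sep}) with
$\eta_j=-\ri V(\xi_j)$, and $\eta_j^2=F(\xi_j)$ by (\ref{uvw}). The values
$U(\mp c)$ give $A^2,B^2$, and differentiation gives $P,R$.
\end{proof}

Next we determine which of these complex solutions are real motions. Call a point
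of $X$ \emph{special} if $U,V,W$ have a common root there, or if $w(w^2+x)$
vanishes identically on its trajectory.

\begin{lemma}\label{reg}
Near a non-special point, the union of the sets $X$ over $\Pi$ is a manifold, and
its projection to $\Pi$ is a submersion with two-dimensional fibres. If $F$ has no
multiple roots, then $X$ has no special points.
\end{lemma}
\begin{proof}
Consider all triples with $U,W$ monic of degrees $2,3$ and $\deg V\leqslant1$. At a
triple without a common root, the map $(U,V,W)\mapsto UW-V^2$ to monic quintics is
a submersion. Indeed, variations of $W$ give all multiples of $U$ of degree at most
$4$, and variations of $U,V$ give all residues modulo $U$. Furthermore,
\begin{equation}\label{cov}
\begin{aligned}
(U,V,W)(-c)&=-2cm\,(A^2,AP,P^2),\\ (U,V,W)(c)&=-2cn\,(B^2,BR,R^2).
\end{aligned}
\end{equation}
So the triples without a common root whose quintic has the form (\ref{uvw}) lift to
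$\CC^4$ in four ways, locally holomorphically. Thus $dI_1,dI_2$ are independent at
a non-special point.

Shift this point slightly along its trajectory into $\cG^\circ$. By
Lemma~\ref{bir}, the union of the $X^{\CC}$ is there a manifold submersed onto
$\Pi$. Conjugation is a smooth involution of this manifold, antiholomorphic on each
fibre. Its fixed set is a submanifold, and averaging lifts of tangent vectors shows
that the projection remains a submersion. The flow carries this conclusion back to
the original point.

A common root of $U,V,W$ is a multiple root of $F$. If $w(w^2+x)\equiv0$, then by
analyticity one of the factors vanishes identically. If $w\equiv0$, then
$AB\equiv0$, so $\theta=\pm c$. Otherwise the equation
$(w^2+x)'=2\lambda w^2-2\omega(w^2+x)$ forces $\lambda=0$. Then $m\ne n$, and
$Q(\theta)=k=|w^2+x|^2=0$ by (\ref{hkg}). In both cases $\theta$ is a multiple root
of $F$.
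\end{proof}

By (\ref{X}) the projection to $\Pi$ is proper. Hence it is locally trivial near
every level without special points.

Suppose that $F$ has no multiple roots. Let $\Lambda\subset\CC^2$ be the period
lattice of $(d\xi/\eta,\ \xi\,d\xi/\eta)$ on the genus two curve
$\Gamma:\eta^2=F(\xi)$. Let $q\in\CC^2$ be the Abel image of
$(\xi_1,\eta_1)+(\xi_2,\eta_2)$. Equations (\ref{sep}) say that $\dot q=(0,1)$. Let
$\chi:\Lambda\to\mathbf Z_2$ be the monodromy of $\sqrt{\xi^2-c^2}$ on $\Gamma$,
and put $\Lambda_1=\ker\chi$.

\begin{theorem}
If $F$ has no multiple roots and $X\ne\emptyset$, then $X/\pm$ is the whole fixed
set of an involution $q\mapsto\bar q+q_0$ of the abelian surface $\CC^2/\Lambda_1$.
\end{theorem}
\begin{proof}
The Abel map identifies the triples satisfying $UW-V^2=F$ with the complement of
the theta divisor in $\CC^2/\Lambda$ \cite[Ch.~IIIa]{Mum}. By (\ref{cov}), $\cG$ is
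a fourfold unramified cover of this complement. It is Zariski open in
$\mathcal T=\CC^2/\Lambda_0$, where $\Lambda_0$ is the common kernel of the
monodromies of $\sqrt{\xi+c}$ and $\sqrt{\xi-c}$ (see \cite{Van}). The quotient of
$\mathcal T$ by the common sign change of $A,B,P,R$ is $\CC^2/\Lambda_1$.

We have $\theta\ne\pm c$ by (\ref{val}). On the curve $A=0$ in $\cG$,
$$
P^2(2c+nB^2)=m(\theta+c),\qquad w=PB,\qquad w^2+x=B^2(P^2-m).
$$
Taking $B$ generic, we see that $\cG^\circ\ne\emptyset$. So by Lemma~\ref{bir},
conjugation on $X^{\CC}$ induces an antiholomorphic rational map $\sigma$ of
$\mathcal T$ to itself.

Every fibre of $\pi$ lies in a line. Indeed, if $w\ne0$, then $\bar A,\bar B,\bar w$
are affine functions of $\omega$. If $w=0$, then $P,R$ determine $\omega$, the
equations $2cA\bar A=c+\theta$ and $2cB\bar B=c-\theta$ determine $\bar A,\bar B$,
and only $\bar w$ is free. Since $\mathcal T$ contains no rational curves, $\sigma$
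has finite fibres. Hence it is dominant and $\sigma^2=\mathrm{id}$. Rational maps
of abelian varieties are regular and affine, so $\sigma$ is an affine involution.

The fixed set of $\sigma$ is a finite union of totally real tori, and its part in
$\cG^\circ$ is dense in it. That part equals $X\cap\cG^\circ$ by Lemma~\ref{bir},
and it is dense in $X$ by Lemma~\ref{reg}. As $X$ is compact, the fixed set is $X$.
Further fixed points in $\CC^2/\Lambda_1$ would come from totally real tori on which
$\sigma$ acts as the sign change. These tori would meet $\cG^\circ$, where the first
equation (\ref{X}) would read $-|A|^2-|B|^2=1$. So there are none.

It remains to find the linear part of $\sigma$. Its composition with
$q\mapsto\bar q$ is an automorphism of $\mathcal T$. This automorphism fixes the
vector $(0,1)$, which is tangent to $X$. A very general genus two Jacobian has
endomorphism ring $\mathbf Z$, so the automorphism is the identity for a dense set
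of parameters. By Lemma~\ref{reg} the tangent planes of $X$ vary continuously with
the parameters. Hence they always equal $\R^2$, and the linear part is
$q\mapsto\bar q$.
\end{proof}

{\bf Remark 1}. Suppose that the first two equations (\ref{cls}) hold with constant
$s$ along a trajectory with $w\not\equiv0$. Then $E_2\equiv0$, and (\ref{dE}) gives
$E_1\equiv E_3\equiv0$. So away from pendulum motions $\fO$ is the subsystem of
\cite{Kh05,Kh09,RSK}, on which
$\M\cdot\bs\alpha/M_1=\M\cdot\bs\beta/M_2=-s$. To the pendulum motions $w=z=0$,
equations (\ref{cls}) assign the same values of $s$ as those papers do.

\section{Bifurcation diagram}

Fix $a>b>0$ and $\lambda\in\R$. Put
$$
\Delta=\{\xi\in\R:Q(\xi)<0\},\qquad
\Phi(\xi)=\xi-\lambda^2\,\frac{\xi^2-c^2}{Q(\xi)} .
$$
Neither depends on $\theta$. The roots of $Q$ are
$s\pm\sqrt{(s^2-a^2)(s^2-b^2)}/|s|$, and $Q(\pm c)>0$. Hence the interval $\Delta$
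is empty for $b\leqslant|s|\leqslant a$, lies in $(-c,c)$ for $|s|<b$, and lies
outside $[-c,c]$ for $|s|>a$.

\begin{theorem}
The level $J_{s,\theta}$ is nonempty if and only if $\theta\geqslant-c$ and, in
addition,
\begin{equation}\label{adm}
\theta\geqslant\sup_\Delta\Phi\quad\text{when }|s|<b,\qquad
\theta\leqslant\inf_\Delta\Phi\quad\text{when }|s|>a .
\end{equation}
Suppose that it is nonempty and that $F$ has no multiple roots. Let $l_1,l_2$ be
the numbers of roots of $C$ in $(-c,c)$ and in $(c,+\infty)$. Then $C$ has no other
real roots, and $J_{s,\theta}$ consists of two-dimensional tori, as follows:
$$
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{-c<\theta<c}&\multicolumn{3}{c}{\theta>c}\\ \hline
\text{type }(l_1,l_2)&(1,0)&(3,0)&(1,2)&(0,1)&(2,1)&(0,3)\\
\text{number of tori}&1&2&2&2&2&4
\end{array}
$$
\end{theorem}
\begin{proof}
Let $Z=\{\xi:(\xi^2-c^2)(\xi-\theta)<0\}$. By (\ref{CF}), a point where $F>0$
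belongs either to both of $Z,\Delta$ or to neither. Also
$F=(\xi^2-c^2)\,Q\cdot(\Phi-\theta)$. So the stated conditions are equivalent to
\begin{equation}\label{N}
\theta\geqslant-c,\qquad F\leqslant0\ \text{ on }Z .
\end{equation}

\emph{Necessity.} By (\ref{X}), $\theta+c=|w|^2+2c|A|^2\geqslant0$. For $\xi\in Z$
put $\rho=\dfrac{\xi^2-c^2}{2(\xi-\theta)}<0$. Then
$\rho^2-2\theta\rho+c^2=(\xi-\rho)^2$, and (\ref{inv}), (\ref{psi}), (\ref{hkg})
give
\begin{equation}\label{key}
\psi(\rho)=(\rho-s)^2(\xi-\rho)^2,\qquad
\delta(\rho)+(\rho-s)(\xi-\rho)=\frac{C(\xi)}{2(\xi-\theta)} .
\end{equation}
By Lemma~\ref{pf} the last quantity is nonnegative, so $F(\xi)\leqslant0$.

\emph{Sufficiency when the roots are simple.} Now $\theta\ne\pm c$, and $Z$
consists of $(-\infty,-c)$ and the interval between $\theta$ and $c$. Condition
(\ref{N}) says that $\theta>-c$, that $C$ has no roots in $Z$, and that $l_1$ is odd
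for $\theta<c$ and even for $\theta>c$. This leaves the six types in the table.

The change $(w,\omega,\lambda)\mapsto(-w,-\omega,-\lambda)$ preserves (\ref{X}), so
we may take $\lambda\geqslant0$. By (\ref{val}), any $c$, $\theta$ and monic cubic
of one of these types determine $m,n,\lambda$ uniquely. In the coordinates formed
by $c$, $\theta$ and the roots of $C$, the part of a type with $\lambda>0$ is convex,
and it is dense in that type. So each type is a connected subset of $\Pi$. On it the
condition $X\ne\emptyset$ is open by Lemma~\ref{reg} and closed by properness. It
therefore suffices to find one nonempty level of each type.

Take $\lambda=0$, $s>0$, and put
$$
A=\ri\cos\frac\vartheta2,\quad B=\ri\sin\frac\vartheta2,\quad
w=\sqrt{\theta-c\nu},\quad \omega=\frac{(c-a)\sin\vartheta}{w},
$$
where $\nu=\cos\vartheta$ and $c\nu<\theta$. Then $E_1=0$ and
$$
wE_2=c(c-a)(1-\nu^2)-2(c\nu-b)(\theta-c\nu).
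$$
For $\theta=c$ the right side has the simple root $\nu=(c-a+2b)/(c+a)\in(-1,1)$.
This root persists for $\theta$ near $c$, and then $E_3=0$ by (\ref{s1}). Here
$C=(\xi-\theta)Q$. Taking $\theta$ on either side of $c$, we get the types
$(3,0),(2,1)$ for $s<b$, the types $(1,0),(0,1)$ for $b<s<a$, and the types
$(1,2),(0,3)$ for $s>a$.

\emph{Sufficiency in general.} For fixed $c$ and $\theta\ne\pm c$, condition
(\ref{N}) is convex in $C$. Join $C$ by a segment to a cubic of one of the six
types. All but finitely many cubics on the segment have simple roots, so properness
gives $X\ne\emptyset$.

For $\theta=c$, condition (\ref{N}) reads
$$
(\xi+c)^2-(\lambda^2+2s+2c)(\xi+c)+m^2\geqslant0\qquad(\xi<-c),
$$
that is, $\lambda^2+2s+2c+2m\geqslant0$. This is exactly the condition for
(\ref{X}) to have a solution with $B=w=0$. For $\theta=-c$ it reads
$$
(\xi-c)^2-(\lambda^2+2s-2c)(\xi-c)+n^2\geqslant0\qquad(\xi<c),
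$$
that is, $\lambda^2+2s-2c+2n\geqslant0$, and there is a solution with $A=w=0$.

\emph{The number of tori.} Let the superscripts $+$ and $-$ denote the sublattices
of real and of imaginary vectors. By Theorem 3, the components of $J_{s,\theta}$
correspond to the cosets of $\{q-\bar q:q\in\Lambda_1\}$ in $\Lambda_1^-$. The
former group contains $2\Lambda_1^-$ with index
$[\Lambda_1:\Lambda_1^+\oplus\Lambda_1^-]$. So the number of tori is
$$
\frac4{[\Lambda_1:\Lambda_1^+\oplus\Lambda_1^-]}=\frac8{d\,j_+j_-},\qquad
d=[\Lambda:\Lambda^+\oplus\Lambda^-],\quad j_\pm=|\chi(\Lambda^\pm)| .
$$

The real branch points, including $\infty$, cut the real line into intervals, and
over each interval lies a cycle of $\Gamma$. Two cycles over intervals with
$\pm F>0$ are disjoint and have connected complement, so they form a basis of
$\Lambda^\pm$. Cycles over adjacent intervals meet once. The index $d$ is the
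absolute value of the determinant of the intersection matrix of these two bases.
Hence $d=1$ if $C$ has three real roots, and $d=2$ if it has one.

The value of $\chi$ on such a cycle is the parity of the number of ends of the
interval that lie in $\{-c,c\}$. The interval $(-\infty,-c)$ shows that $j_-=2$. If
$l_1>0$, the interval from $-c$ to the first root of $C$ shows that $j_+=2$. If
$l_1=0$, then $F>0$ on $(-c,c)$, and $j_+=1$. This gives the table.
\end{proof}

{\bf Remark 2}. The symmetry $\iota:(A,B,w)\mapsto(A,-B,-w)$ acts on
$\CC^2/\Lambda_1$ as translation by a period with $\chi=1$. It therefore maps a
torus to itself exactly when $j_+=2$, that is, when $l_1>0$.

\medskip
Call a point of $\fO$ regular if near it $\fO$ is a smooth four-dimensional manifold
and $S\times\Theta$ is a submersion. The bifurcation diagram is the image of the set
of all other points.

\begin{theorem}
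For every $\lambda$ the bifurcation diagram of $S\times\Theta$ is the union of the
following sets:

$1^\circ)$ $\theta=-ab/s$, \ $\lambda^2+2(s+a)(s-b)/s\geqslant0$;

$2^\circ)$ $\theta=ab/s$, \ $\lambda^2+2(s+a)(s+b)/s\geqslant0$;

$3^\circ)$ the points satisfying $\theta\geqslant-c$ and $(\ref{adm})$ at which the
cubic $C$ has a multiple root. For $\lambda\ne0$ the last condition means that
$\theta$ is a critical value of $\Phi$.
\end{theorem}
\begin{proof}
By Theorem 4 and its proof, these are exactly the admissible points at which $F$
has a multiple root. By Lemma~\ref{reg}, all other values are regular. We must find
a non-regular point over each listed value.

If $\theta=\pm c$, the level contains a point with $B=w=0$ or $A=w=0$. For fixed
$s$, the function $\Theta=c+|w|^2-2c|B|^2=-c+|w|^2+2c|A|^2$ has zero differential at
that point.

Suppose that $\lambda=0$ and $Q(\theta)=0$. On $\fO$ we have
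$Q(\Theta)=K\geqslant0$. The gradient of $Q(\theta)$ in $(s,\theta)$ vanishes only
for $\theta=s=\pm c$, where $Q(\theta)>0$. So the value lies on the boundary of the
image and is not regular.

In the remaining cases $C$ has a real multiple root $e\ne\pm c$. Small changes of
the point of $\Pi$ produce both cubics with three simple real roots and cubics with
a non-real pair of roots. For $\lambda\ne0$ this follows from (\ref{val}), and for
$\lambda=0$ one perturbs $Q$. If the level had no special point, the family would be
locally trivial near it. Levels of both kinds would then have the same number of
tori, and $\iota$ would act on them in the same way. But one real root gives either
one torus or two tori exchanged by $\iota$, while three real roots give either four
tori or two tori preserved by $\iota$. So a special point exists. By the proof of
Lemma~\ref{reg} and the cases already excluded, $U(e)=V(e)=W(e)=0$ at this point.

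If the point were regular, a smooth section of $S\times\Theta$ would pass through
it. Differentiating $F(e)=U(e)W(e)-V(e)^2$ along the section, with $e$ fixed, gives
$\partial_\theta C(e)=\partial_sC(e)=0$. The first equality means $Q(e)=0$, and then
$C(e)=0$ forces $\lambda=0$. Thus $e\ne\theta$, so $e$ is a double root of $Q$ and
$e=s\in\{\pm a,\pm b\}$. But then
$\partial_sC(e)=2(e-\theta)(c^2-s^2)/s\ne0$, a contradiction.
\end{proof}

{\bf Remark 3}. For $\lambda=0$ we have $C=(\xi-\theta)Q$. Sets $1^\circ,2^\circ$
become items $1^\circ,2^\circ$ of \cite[Theorem 3]{Kh05}. A double root of $Q$ gives
items $3^\circ$--$6^\circ$, and $Q(\theta)=0$ gives items $8^\circ$--$10^\circ$.
Item $7^\circ$, the half-line $\tau=0$, does not belong to the diagram, apart from
its points $s=a$ and $s=b$. This agrees with the observation in \cite{Kh10} that the
tori do not bifurcate on it.

\section{On the absence of minimal tori}

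The conjecture of \cite{RSK} states that, for each $s$, the least value of $H$ on
$\fO\cap\{S=s\}$ is attained at a point where $H\times K\times G$ has rank at most
one. The following statement is slightly stronger.

\begin{theorem}
At every point where $H$ takes its least or its greatest value on
$\fO\cap\{S=s\}$, the map $H\times K\times G$ has rank at most one.
\end{theorem}
\begin{proof}
By (\ref{hkg}) and Theorem 4, at such a point either $\theta=-c$ or equality holds
in (\ref{adm}). If $\theta=-c$, then $w=z=0$. The point is an equilibrium or lies on
a pendulum motion about $\e_3$, and all these have rank at most one
\cite[Section 3]{Kh09}.

Let equality hold in (\ref{adm}). The function $\psi(s)$ on $P^6$ is a quadratic
form in the left sides of (\ref{cls}), so its differential vanishes at our point. By
(\ref{inv}),
\begin{equation}\label{d1}
s\,dK+2\,dG\in\R\,dH .
\end{equation}
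If $\lambda=0$, then $\theta$ is an end of $\Delta$. So $K=Q(\theta)=0$, which is the
minimum of $K$ on $P^6$. Thus $dK=0$, and (\ref{d1}) gives the assertion.

If $\lambda\ne0$, then at both ends of $\Delta$ the function $\Phi$ tends to
$-\infty$ for $|s|<b$ and to $+\infty$ for $|s|>a$. Hence $\theta=\Phi(e)$ for some
$e\in\Delta$. Then $C(e)=0$, and (\ref{key}) applies to $\xi=e$ with
$\rho=Q(e)/(2\lambda^2)<0$. It gives $\delta(\rho)^2=\psi(\rho)$. By Lemma~\ref{pf},
our point is a minimum of $\delta(\rho)^2-\psi(\rho)$ on $P^6$, so
\begin{equation}\label{d2}
\rho\,dK+2\,dG\in\R\,dH .
\end{equation}
Since $\omega_3+\lambda$ and $\omega_3-\lambda$ cannot both vanish,
$\delta(\rho)>0$. Therefore $\psi(\rho)\ne0$, and so $\rho\ne s$. By (\ref{d1}) and
(\ref{d2}), both $dK$ and $dG$ are multiples of $dH$.
\end{proof}

Thus the classification of diagrams in \cite{RSK} no longer depends on this
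assumption.

\end{document}
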